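\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\title[Longer prime gaps containing powers of primes]{Longer gaps between consecutive primes containing $k$-th powers of primes, uniformly in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 2$ we show that the $k$-th power of a prime lies infinitely often between consecutive primes $p_n$, $p_{n+1}$ with
$$p_{n+1}-p_n\geq\Big(\frac1{8k}-o(1)\Big)\frac{\log p_n\,(\log_2p_n)^2\log_4p_n}{(\log_3p_n)^2}.$$
This improves a theorem of Maier and Rassias by a factor of order $\log_2p_n/\log_3p_n$. The exponent $k$ may grow like any fixed power of $\log_2p_n$, and several powers of the same prime can be treated simultaneously.
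\end{abstract}

\maketitle

\section{Introduction and Statement of Main Theorem}

K. Ford, D. R. Heath-Brown and S. Konyagin \cite{FHK} showed that perfect $k$-th powers occur infinitely often inside prime gaps of the size found by Erd\H{o}s \cite{Er} and Rankin \cite{Ra}, that is, with $p_{n+1}-p_n\gg_k g_1(p_n)$, where
$$g_1(m)=\frac{\log m\,\log_2m\,\log_4m}{(\log_3m)^2}$$
and $\log_j$ is the $j$-fold iterated logarithm. H. Maier and M. Th. Rassias \cite{MR1} obtained the same for $k$-th powers of primes, by means of Maier's matrix method \cite{Ma}.

For unrestricted gaps, the order $g_1$ was surpassed in \cite{FGKT} and \cite{May}. Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} then reached
$$g_2(m)=\frac{\log m\,\log_2m\,\log_4m}{\log_3m}.$$
Maier and Rassias \cite{MR2} proved that, for fixed $k$, infinitely many gaps of length $\gg_k g_2(p_n)$ contain the $k$-th power of a prime. As far as we know, this is the best result in the literature on that problem.

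In 2026 the bound for unrestricted gaps was improved twice: first by the tilted sieve of GPT-5.6 Sol (see the account in \cite{Fr}), and then by OpenAI \cite{OAI}, where the order
$$g_3(m)=\frac{\log m\,(\log_2m)^2\log_4m}{(\log_3m)^2}$$
is obtained with a new sieve weight. A. Radomskii \cite{Rad} adapted this weight to find $\gg_f\log X\log_2X$ consecutive integers $n\le X$ at which a fixed polynomial $f$ is composite.

We reach the order $g_3$ for gaps containing powers of primes, with an explicit constant.

\begin{theorem}\label{thm1}
Let $k\geq2$ and $0<c<1/(8k)$. There are infinitely many $n$ for which
$$p_{n+1}-p_n\geq c\,\frac{\log p_n\,(\log_2p_n)^2\log_4p_n}{(\log_3p_n)^2}$$
and $(p_n,p_{n+1})$ contains the $k$-th power of a prime. This power may be taken at distance at least $\frac c2g_3(p_n)$ from both endpoints.
\end{theorem}

This is a special case of the following theorem, in which neither the constant nor the threshold depends on the exponent.

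\begin{theorem}\label{thm2}
Let $A\geq1$, $0<\eps<1/8$ and $M\geq M_0(A,\eps)$. For each positive integer $k\leq(\log_2M)^A$ let $I_k$ be a closed interval containing $0$, possibly $I_k=\{0\}$. Suppose that their lengths satisfy
$$\sum_k|I_k|\leq\Big(\frac18-\eps\Big)g_3(M).$$
Then there are at least $M^{1-\eps}$ primes $q\in(M,2M]$ such that $q^k+u$ is composite for all these $k$ and all nonzero integers $u\in I_k$.
\end{theorem}

To obtain Theorem \ref{thm1}, take one interval $I_k$ symmetric about $0$ and all others equal to $\{0\}$. If $p_n<q^k<p_{n+1}$, then $g_3(p_n)\sim kg_3(M)$, and the result follows on taking $\eps$ small.

\medskip
\noindent\textit{Remarks.} (1) The case $A=2$ already includes every $k$ for which $g_3(M)$ exceeds the average gap $\log q^k$. We get gaps longer than $g_2(p_n)$ for all $2\le k\leq\frac19\log_2M/\log_3M$.

(2) For $k=1$ we get two consecutive gaps, each of length at least $(\frac1{16}-o(1))g_3(p_n)$. The theorem of Ford, Maynard and Tao \cite{FMT} on chains of gaps gives the order $g_2$ here.

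(3) We do not improve the order $g_3$ for unrestricted gaps, as any gain by an unbounded factor in Theorem \ref{thm1} would do. Nor do we remove the factor $1/k$, which is the ratio of $\log q$ to $\log q^k$.

\section{Basic Structure of the Proof}

The proof consists of the reductions
$$\text{Thm \ref{weight}}\ \underset{\S5}{\Longrightarrow}\ \text{Thm \ref{cover}},\qquad
\text{Thms \ref{regular} and \ref{cover}}\ \underset{\S3}{\Longrightarrow}\ \text{Thm \ref{thm2}}.$$
Theorem \ref{regular} is proved in Section 4 and Theorem \ref{weight} in Section 6.

We first prescribe $q$ modulo small primes by an Erd\H{o}s--Rankin construction, adapted to powers as in \cite{FHK}. Out of $c\,g_3(M)$ numbers $q^k+u$, this leaves at most about $2ce^{-\gamma}\log M$ without a known factor; here $\gamma$ is Euler's constant. A weight $R(q)^2$ then forces all of these to be composite. Each of them adds about $e^\gamma$ to the logarithm of the level of $R$, and we can sum $R^2$ over primes if this level is below $M^{1/4}$. This explains the condition $c<1/8$.

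The shape of $R$ is due to \cite{OAI}: a truncated product of divisor sums, with coefficients proportional to $-1/\log d$ that satisfy an exact cancellation identity. The local factors for polynomials and the separation of roots by resultants follow \cite{Rad}. Three further ingredients are needed here.
\begin{itemize}
\item The polynomials $m^k+u$ generate varying fields of unbounded degree. We prove a Mertens formula for almost all of them by the Hal\'asz--Montgomery method (Section 4).
\item The variable must be prime. As in \cite{Ma} we use Gallagher's theorem, but we apply it directly to a non-negative weight, without a matrix (Section 5). An exceptional character is avoided by omitting one prime, as in \cite{FMT}.
\item The auxiliary primes in \cite{OAI} and \cite{Rad} start at a large power of $\log M$, which in \cite{Rad} costs a factor depending on the degree. We recover the missing primes by placing a Brun sieve inside the weight (Section 6).
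\end{itemize}

Throughout, $A$ and $\eps$ are fixed, $M$ is large, and
\begin{gather*}
x=\log M,\qquad y=g_3(M)=\frac{x(\log x)^2\log_3x}{(\log_2x)^2},\qquad K=\lfloor(\log x)^A\rfloor,\\
\delta=\eps/100,\qquad Z_0=\exp(x^{\delta}),\qquad Z_1=\exp(x^{1-\delta}).
\end{gather*}
Implied constants and the decay of $o(1)$ depend at most on $A$ and $\eps$. The letters $\ell,p,q$ denote primes. We write $\omega(n)$ for the number of distinct prime factors of $n$ and $P^+(n)$ for the largest one. The divisor function satisfies $\tau(k)=(\log x)^{o(1)}$ for $k\leq K$. A star restricts a sum to primitive characters, and
$$\vartheta(\chi)=\sum_{M<q\leq2M}\chi(q)\log q.$$

\section{Sieving by Small Primes}

\begin{definition}
A \emph{position} is a pair of integers $i=(k,u)$ with $1\leq k\leq K$ and $0<|u|\leq y$. Put $f_i(m)=m^k+u$, let $\rho_i(\ell)$ be the number of roots of $f_i$ modulo $\ell$, and let
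$$\mathcal P_k=\{\ell:\ 2y<\ell\leq Z_1,\ \gcd(k,\ell-1)\leq\sqrt{\log\ell}\,\}.$$
The position $i$ is \emph{regular} if $f_i$ is irreducible over $\mathbb Q$ and
\begin{equation}\label{reg}
\Big|\sum_{\ell\in\mathcal P_k,\ \ell\leq w}\frac{\rho_i(\ell)}{\ell}-\log\frac{\log w}{\log x}\Big|\leq(\log x)^{-1/4}\qquad(2y\leq w\leq Z_1).
\end{equation}
\end{definition}

\begin{theorem}[Almost all positions are regular]\label{regular}
At most $x^{1-\delta/5}$ positions are not regular.
\end{theorem}

We next single out a prime that will never be used as a modulus.

\begin{lemma}\label{gall}
There is an absolute constant $\kappa>0$ such that, for every large $M$, some prime $\ell_0\geq\frac12\log x$ satisfies
$$\sum_{\substack{1<r\leq M^\kappa,\ \ell_0\nmid r\\ r\ \mathrm{squarefree}}}\ \sideset{}{^*}\sum_{\chi\bmod r}|\vartheta(\chi)|\leq\frac M3.$$
\end{lemma}

\begin{proof}
By \cite[Theorem 7]{Ga} (see also \cite[Lemma 4.3]{MV}) there are absolute constants $c_1,c_2>0$ such that, for $\exp(\sqrt{\log M})\leq P\leq M^{c_1}$,
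$$\sum_{1<r\leq P}\ \sideset{}{^*}\sum_{\chi\bmod r}|\vartheta(\chi)|\ll M\exp\Big(-c_2\frac{\log M}{\log P}\Big)$$
after the omission of at most one character. Take $P=M^\kappa$, with $\kappa$ so small that this sum is at most $M/4$. If a character is omitted whose conductor is squarefree and exceeds $x$, let $\ell_0$ be the largest prime factor of that conductor. It is at least $\frac12\log x$ by Chebyshev's bound. Otherwise any prime $\ell_0\geq\frac12\log x$ will do, since a non-principal character of conductor at most $x$ has $\vartheta(\chi)=o(M)$ by the Siegel--Walfisz theorem.
\end{proof}

\begin{theorem}[Covering regular positions]\label{cover}
Let $S$ be a set of regular positions with
\begin{equation}\label{sizeS}
\#S\leq(\tfrac14-\eps)e^{-\gamma}x.
\end{equation}
Let $Q$ be squarefree with $\ell_0\nmid Q$ and $\log Q\leq2x/\log_2x$, and let $\gcd(b,Q)=1$. Then for at least $M^{1-o(1)}$ primes $q\in(M,2M]$ with $q\equiv b\pmod Q$, every $f_i(q)$ with $i\in S$ has a prime factor not exceeding $Z_1$.
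\end{theorem}

In the rest of this section we deduce Theorem \ref{thm2} from Theorems \ref{regular} and \ref{cover}. Put
$$x_1=\frac{x}{\log_2x},\qquad t=(1+\delta)\frac{\log_2x}{\log_3x},\qquad z=x^{1/t}.$$
For $\ell\leq x_1$, $\ell\neq\ell_0$, let $b_\ell$ be a primitive root modulo $\ell$ if $\ell\leq z$, and let $b_\ell=1$ if $\ell>z$.

\begin{lemma}\label{small}
Let $k\leq K$ and $0\leq H\leq y$, and fix a sign. The number of integers $1\leq n\leq H$ with $\pm n\not\equiv1-b_\ell^k\pmod\ell$ for all $\ell\leq x_1$, $\ell\neq\ell_0$, is at most
$$\big(2(1+\delta)e^{-\gamma}+o(1)\big)\frac{Hx}{y}+\frac xz.$$
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of primes $\ell\neq\ell_0$ with $\ell-1\mid k$, and let $\mathcal L$ be the set of the other primes $\ell\leq z$, $\ell\neq\ell_0$. Then $2\in\mathcal Z$ and $\#\mathcal Z\leq\tau(k)$. The excluded class is nonzero for $\ell\in\mathcal L$ and zero for all other $\ell$.

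We use Rankin's bound in the form
\begin{equation}\label{rankin}
\sum_{a>x/z^2,\ P^+(a)\leq z^{1/j}}\frac1a\leq(\log x)^{1-j(1+\delta)+o(1)}\qquad(j=1,3).
\end{equation}
Indeed, let $w=z^{1/j}$ and $\theta=\log t/\log w=o(1)$. By convexity, $\ell^\theta-1\leq t\log\ell/\log w$ for $\ell\leq w$. So the sum is at most
$$(x/z^2)^{-\theta}\prod_{\ell\leq w}(1-\ell^{\theta-1})^{-1}\ll(\log w)\exp(-jt\log t+O(t)),$$
and $t\log t\sim(1+\delta)\log_2x$.

Discard the $n\leq x/z$. If $\ell_0>z$, discard also the at most $H/z$ multiples of $\ell_0$. Write each remaining $n$ as $ap$ with $p=P^+(n)$. Then $p\leq z$ or $p>x_1$.

By \eqref{rankin}, there are at most $H(\log x)^{-2-3\delta+o(1)}$ such $n$ with $p\leq z^{1/3}$. Suppose that $z^{1/3}<p\leq z$. Then $a>x/z^2$, $P^+(a)\leq z$ and $H/a>z^{1/3}$. For fixed $a$, the number $p\leq H/a$ avoids the zero class modulo every $\ell\leq z^{1/3}$. It avoids a second class unless $\ell\mid a\ell_0$ or $\ell\in\mathcal Z$, which happens for $O(\log x)$ primes. The upper bound sieve \cite[Chapter 2]{HR} leaves $\ll H\log_2x/(a\log^2z)$ choices of $p$. By \eqref{rankin} the total is at most $H(\log x)^{-2-\delta+o(1)}$. These two contributions, as well as $H/z$, are $o(Hx/y)$.

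Finally let $p>x_1$. Then $a\leq L:=y/x_1$, and $a$ has no prime factor in $\mathcal Z$; we indicate these conditions by a dash. For fixed $a$, the prime $p\leq H/a$ avoids a reduced class modulo each $\ell\in\mathcal L$ with $\ell\nmid a$. Since $H/a>x_1$ and $z=x^{o(1)}$, the fundamental lemma of the sieve with level $x^{1/3}$ and the Bombieri--Vinogradov theorem bound the number of these $n$ by
$$(1+o(1))\frac H{\log x}\prod_{\ell\in\mathcal L}\Big(1-\frac1{\ell-1}\Big)\sideset{}{'}\sum_a\frac1a\prod_{\ell\in\mathcal L,\ \ell\mid a}\Big(1+\frac1{\ell-2}\Big).$$
Expand the last product and use $(1-\frac1{\ell-1})(1+\frac1{\ell(\ell-2)})=1-\frac1\ell$. The expression is then at most
$$(1+o(1))\frac H{\log x}\prod_{\ell\in\mathcal L}\Big(1-\frac1\ell\Big)\sideset{}{'}\sum_a\frac1a.$$

Give each positive integer $d$ composed of primes of $\mathcal Z$ the weight $1/d$. The total weight is $\prod_{\ell\in\mathcal Z}(1-1/\ell)^{-1}$. Since $\log L\sim2\log_2x$, the weighted mean of $\log d$ is
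$$\sum_{\ell\in\mathcal Z}\frac{\log\ell}{\ell-1}\ll\log(2\tau(k))=o(\log L).$$
By Markov's inequality, a proportion $1-o(1)$ of the weight lies on $d\leq L^{o(1)}$. The corresponding products $ad\leq L^{1+o(1)}$ are distinct, so
$$\sideset{}{'}\sum_a\frac1a\leq(2+o(1))\log_2x\prod_{\ell\in\mathcal Z}\Big(1-\frac1\ell\Big).$$
As $\ell_0\to\infty$, Mertens' theorem bounds the contribution of $p>x_1$ by
\[
(2e^{-\gamma}+o(1))\frac{H\log_2x}{\log x\log z}=\big(2(1+\delta)e^{-\gamma}+o(1)\big)\frac{Hx}y.\qedhere
\]
\end{proof}

Each irregular position will receive a prime of its own, found by Chebyshev's method.

\begin{lemma}\label{single}
Let $i=(k,u)$ be a position and $\mathcal E$ a set of at most $3y$ primes. Then $f_i$ has a nonzero root modulo some prime $\ell\notin\mathcal E$ with $\log\ell\ll K\log x$.
\end{lemma}

\begin{proof}
Let $G(v)=f_i(ku^2v)/u=1+k^ku^{2k-1}v^k$ and $X=\lceil y^2\rceil$. For integers $X<v\leq2X$ we have $X^k\leq|G(v)|\leq y^{O(k)}$. No prime factor of $G(v)$ divides $kuv$, so it suffices to find one outside $\mathcal E$. By Hensel's lemma, $G$ has at most $k$ roots modulo any prime power. If all prime factors of these values were in $\mathcal E$, then
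\begin{align*}
2kX\log y\leq\sum_{X<v\leq2X}\log|G(v)|&\leq\sum_{\ell\in\mathcal E}\ \sum_{j\geq1:\ \ell^j\leq y^{O(k)}}k\Big(\frac X{\ell^j}+1\Big)\log\ell\\
&\leq(1+o(1))kX\log y+O(k^2y\log y),
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Consider the positions $(k,u)$ with $u\in I_k$, and require $q\equiv b_\ell\pmod\ell$ for $\ell\leq x_1$, $\ell\neq\ell_0$. Then $\ell\mid q^k+u$ precisely when $u+1\equiv1-b_\ell^k\pmod\ell$. In particular the positions with $u=-1$ receive a prime factor. By Lemma \ref{small}, applied with both signs, the number of positions that receive none is at most
$$\big(2(1+\delta)e^{-\gamma}+o(1)\big)\frac xy\sum_{k\le K}(|I_k|+1)+\frac{2Kx}z\leq(\tfrac14-\eps)e^{-\gamma}x.$$
Let $S$ consist of the regular ones among them.

Apply Lemma \ref{single} to each irregular position in turn, with $\mathcal E$ consisting of $\ell_0$, the primes up to $x_1$, and the primes chosen earlier. Require $q$ to be congruent to the root so obtained. By Theorem \ref{regular} we always have $\#\mathcal E\le 3y$, and all our congruences combine to a reduced class $b\bmod Q$, where $Q$ is squarefree, $\ell_0\nmid Q$ and
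$$\log Q\leq(1+o(1))x_1+O(x^{1-\delta/5}K\log x)\leq2x/\log_2x.$$
For the primes $q$ supplied by Theorem \ref{cover}, each number $q^k+u$ under consideration has a prime factor at most $Z_1$. It is composite because $q^k+u>M-y>Z_1$.
\end{proof}

\section{Using a Large Sieve for Power Residues}

In this section we prove Theorem \ref{regular}. Fix $k\leq K$ and write $a=-u$. Let $a^*$ be the product of the primes $p\nmid k$ that divide $a$ exactly once, and put
$$\mathcal A=\{a:\ 0<|a|\leq y,\ a^*\geq yx^{-\delta/2}\}.$$
The quotient $|a|/a^*$ is a divisor of $k$ times a squarefull number. Hence the number of $a\notin\mathcal A$ with $0<|a|\leq y$ is
\begin{equation}\label{atypical}
\ll k\sum_{n<yx^{-\delta/2}}\sqrt{y/n}\ll kyx^{-\delta/4}.
\end{equation}
For $a\in\mathcal A$, the polynomial $m^k-a$ is irreducible by Eisenstein's criterion.

For $j\geq2$ let $F_j=\mathbb Q(e^{2\pi\sqrt{-1}/j})$. Sums over $\fa$ run over the nonzero integral ideals of $F_j$ coprime to $j$.

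\begin{lemma}\label{zeta}
For $j\geq2$ and $0<\sigma\leq1$ we have $\sum_\fa(N\fa)^{-1-\sigma}\leq j^{O(1)}/\sigma$.
\end{lemma}

\begin{proof}
The sum equals $\prod_{\chi\bmod j}L(1+\sigma,\chi)$, so its logarithm is
$$\phi(j)\sum_{p^h\equiv1\ (\mathrm{mod}\ j)}\frac{1}{hp^{h(1+\sigma)}}.$$
The terms with $p^h\leq j^2$ contribute $O(\log j)$ trivially, and the other terms with $h\geq2$ contribute $O(1)$. The primes $j^2<p\leq e^j$ contribute $O(\log j)$ by the Brun--Titchmarsh inequality. The primes $p>e^j$ contribute at most $\log(1/\sigma)+O(1)$ by the Siegel--Walfisz theorem.
\end{proof}

\begin{lemma}\label{large}
Let $j\geq2$ divide $k$, let $2y\leq P\leq Z_1$, and let $\mathcal Q\subseteq\mathcal P_k\cap(P,P^2]$ consist of primes congruent to $1$ modulo $j$. Put
$$\Sigma(a)=\sum_{\ell\in\mathcal Q}\frac1\ell\sum_{\substack{\chi\bmod\ell\\ \operatorname{ord}\chi=j}}\chi(a).$$
Then $|\Sigma(a)|\leq(\log x)^{-A-3}$ for all but at most $x^{1-\delta/2+o(1)}$ elements $a\in\mathcal A$.
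\end{lemma}

\begin{proof}
We may assume that $\mathcal Q\neq\emptyset$, so that $j\leq\sqrt{2\log P}$. Put $r=\lceil10j\log y/\log P\rceil$ and $U=P^r$. Then
$$r\ll\sqrt{\log x},\qquad U\geq y^{10j},\qquad\log U\ll x^{1-\delta}.$$
Let $\chi_a(\fa)=(a/\fa)_j$ be the $j$-th power residue symbol of $F_j$, taken to be $0$ if $\fa$ is not coprime to $a$. Each $\ell\in\mathcal Q$ splits completely in $F_j$. As $\mathfrak l$ runs over the primes above $\ell$, the maps $a\mapsto(a/\mathfrak l)_j$ run over the characters modulo $\ell$ of order $j$. Therefore
$$\Sigma(a)^r=\sum_{U<N\fa\leq U^2}\frac{b(\fa)\chi_a(\fa)}{N\fa},\qquad0\leq b(\fa)\leq r!,\qquad\sum_\fa\frac{b(\fa)}{N\fa}\leq j^r,$$
with $b(\fa)$ independent of $a$.

The function $\Phi(v)=e^{-v/U^2}-e^{-2v/U}$ is positive for $v>0$ and exceeds $1/5$ on $[U,U^2]$. Put
$$G(a,a')=\sum_\fa\chi_a(\fa)\overline{\chi_{a'}(\fa)}\,\frac{\Phi(N\fa)}{N\fa}.$$
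The norm of a Gram matrix is at most its largest absolute row sum, so duality gives
\begin{equation}\label{dual}
\sum_{a\in\mathcal A}|\Sigma(a)|^{2r}\leq5\,r!\,j^r\max_{a\in\mathcal A}\sum_{a'\in\mathcal A}|G(a,a')|.
\end{equation}

Suppose first that $a/a'$ is a $j$-th power in $F_j$. A prime dividing $a^*$ is unramified in $F_j$ and divides $a$ exactly once, so it divides $a'$. Thus $a^*\mid a'$, which leaves at most $2x^{\delta/2}$ values of $a'$. Since $\Phi(v)\ll v^{-1/\log U}$ for $v\geq1$, Lemma \ref{zeta} gives $|G(a,a')|\ll j^{O(1)}\log U\leq x^{1-\delta+o(1)}$.

Suppose next that $a/a'$ is not a $j$-th power. By Artin reciprocity \cite[Chapter VI]{Ne}, $\chi_a\overline{\chi_{a'}}$ is induced by a non-principal primitive Hecke character $\xi$ of finite order. Its finite conductor $\mathfrak f$ divides $j^3aa'$: away from $j$ the ramification is tame and confined to divisors of $aa'$, while at a prime dividing $j$ every local unit congruent to $1$ modulo $j^3$ is a $j$-th power. Let $n=\phi(j)$, and let $\Delta\leq j^n$ be the absolute value of the discriminant of $F_j$. Rademacher's convexity bound \cite[Theorem 5]{Rm} gives
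$$|L(s,\xi)|\leq C^n(\Delta N\mathfrak f)^{1/2}(2+|s|)^{n/2}\qquad(\Re s=1/2)$$
with $C$ absolute. Removing the Euler factors at primes dividing $jaa'$ costs a factor at most $2^{n\omega(j|aa'|)}\leq(jy^2)^n$. By Mellin inversion, $G(a,a')$ is $(2\pi\sqrt{-1})^{-1}$ times the integral of
$$L(1+s,\chi_a\overline{\chi_{a'}})\,\Gamma(s)\,\big(U^{2s}-(U/2)^s\big)$$
over $\Re s=1$. This function is holomorphic for $\Re s>-1$. On the line $\Re s=-1/2$ we have $\int|\Gamma(s)|(2+|s|)^{n/2}|ds|\leq(O(n))^n$. Moving the contour there, we obtain
$$|G(a,a')|\leq\big(O(j^4y^3)\big)^nU^{-1/2}\leq y^{4j-5j}\leq y^{-2}.$$

The maximum in \eqref{dual} is therefore at most $x^{1-\delta/2+o(1)}$. Since $r!\,j^r(\log x)^{2r(A+3)}=x^{o(1)}$, the lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Divide $(2y,Z_1]$ into $O(\log^2x)$ intervals $(P,P']$ with $\log P'\leq(1+1/\log x)\log P$. For $i=(k,-a)$ and $\ell>2y$ we have
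$$\rho_i(\ell)=1+\sum_{\substack{j\mid\gcd(k,\ell-1)\\ j\geq2}}\ \sum_{\substack{\chi\bmod\ell\\ \operatorname{ord}\chi=j}}\chi(a).$$
Apply Lemma \ref{large} to every interval and every $j$. For all but $x^{1-\delta/2+o(1)}$ elements $a\in\mathcal A$, we get
$$\sum_{\ell\in\mathcal P_k,\ \ell\leq w}\frac{\rho_i(\ell)-1}\ell\ll\frac1{\log x}$$
at every endpoint $w$.

If $\ell\in(2y,Z_1]$ is not in $\mathcal P_k$, then $j=\gcd(k,\ell-1)$ satisfies $j>\sqrt{\log x}$ and $\ell<e^{j^2}$. By the Brun--Titchmarsh inequality, the reciprocals of these primes have sum
$$\ll\sum_{j\mid k,\ j>\sqrt{\log x}}\frac{\log j}{\phi(j)}\leq(\log x)^{-1/2+o(1)}.$$
By Mertens' theorem, the left side of \eqref{reg} is thus at most $(\log x)^{-1/2+o(1)}$ at the endpoints. By monotonicity the same holds for all $w$. Adding \eqref{atypical} and summing over $k\leq K$, we find at most $x^{1-\delta/4+o(1)}$ irregular positions.
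\end{proof}

\section{Using a Sieve Weight}

We now reduce Theorem \ref{cover} to the construction of a weight. From here on, $\E$ and $\Prob$ refer to the model in which the residues $m\bmod\ell$ are independent and uniformly distributed over the nonzero classes.

\begin{definition}
A \emph{divisor sum of level $D$} is a function on the integers of the form
$$F(m)=\sum_{s\leq D}\ \sum_{\substack{c\bmod s\\ \gcd(c,s)=1}}\lambda(s,c)1_{m\equiv c\ (\mathrm{mod}\ s)},$$
where the moduli $s$ are squarefree and not divisible by $\ell_0$, the coefficients are real, and $\sum_c|\lambda(s,c)|\leq M^{o(1)}$ uniformly in $s$.
\end{definition}

The product of divisor sums of levels $D_1,D_2\leq M$ is a divisor sum of level $D_1D_2$. Indeed, a squarefree $s\leq M^2$ is the least common multiple of only $3^{\omega(s)}=M^{o(1)}$ pairs.

\begin{theorem}[Existence of the weight]\label{weight}
Let $S$ and $Q$ be as in Theorem \ref{cover}. There are divisor sums $R$ and $R_i$ $(i\in S)$ of level $M^{1/4-\delta/2}$, with all moduli coprime to $Q$, such that
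\begin{itemize}
\item[(a)] $R(m)=R_i(m)$ whenever $f_i(m)$ has no prime factor at most $Z_1$;
\item[(b)] $|R(m)|\leq M^{o(1)}$ for $M<m\leq2M$;
\item[(c)] $\E R^2\geq1/8$, and $\E R_i^2\leq x^{-2}\,\E R^2$ for all $i\in S$.
\end{itemize}
\end{theorem}

The next lemma passes from the model to the primes. Our coefficients may be too large for a direct use of the Bombieri--Vinogradov theorem, so we handle small conductors by positivity.

\begin{lemma}\label{transfer}
Let $F$ be a non-negative divisor sum of level $M^{1/2-\delta/2}$, and let $\eta=\min(\kappa,\delta)/3$. Then
$$\Big|\sum_{M<q\leq2M}F(q)\log q-M\,\E F\Big|\leq\tfrac12M\,\E F+M^{1-\eta}.$$
\end{lemma}

\begin{proof}
The primes $q>M$ are coprime to all the moduli. Expanding in characters, we see that the sum equals $\sum_\chi\widehat F(\chi)\vartheta(\chi)$. Here $\chi$ runs over the primitive characters of squarefree conductor $r\leq M^{1/2-\delta/2}$ with $\ell_0\nmid r$, and
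$$\widehat F(\chi)=\E(F\overline\chi)=\sum_{s:\ r\mid s}\frac1{\phi(s)}\sum_c\lambda(s,c)\overline{\chi(c)}.$$
Since $F\geq0$, the first expression gives $|\widehat F(\chi)|\leq\E F$. The second gives $|\widehat F(\chi)|\leq M^{o(1)}/r$.

The term $r=1$ is $(1+o(1))M\,\E F$. By Lemma \ref{gall}, the terms $1<r\leq M^\kappa$ contribute at most $\frac13M\,\E F$ in absolute value. For the rest we use Vaughan's mean value theorem \cite[Chapter 28]{Da}:
$$\sum_{r\leq P}\ \sideset{}{^*}\sum_{\chi\bmod r}|\vartheta(\chi)|\ll(M+M^{5/6}P+M^{1/2}P^2)\log^4(MP).$$
(The higher prime powers in the usual statement contribute $O(M^{1/2}P^2)$.) Summing dyadically, we find that the terms $r>M^\kappa$ contribute at most
\[
M^{o(1)}(M^{1-\kappa}+M^{5/6}+M^{1-\delta/2})\leq M^{1-\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Deduction of Theorem \ref{cover}]
Apply Lemma \ref{transfer} to $R^2$ and to each $R_i^2$, multiplied by the indicator function of the class $b\bmod Q$. The first of these products has mean $\mu=\E R^2/\phi(Q)\geq M^{-o(1)}$, and the others have mean at most $x^{-2}\mu$. By (a) and $\#S\leq x$, the sum of $R(q)^2\log q$ over the primes sought in Theorem \ref{cover} is at least
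$$\sum_{\substack{M<q\leq2M\\ q\equiv b\ (\mathrm{mod}\ Q)}}\Big(R(q)^2-\sum_{i\in S}R_i(q)^2\Big)\log q\geq\Big(\frac12-\frac3{2x}\Big)M\mu-(x+1)M^{1-\eta}.$$
The right side is at least $M^{1-o(1)}$, and by (b) each prime contributes at most $M^{o(1)}$.
\end{proof}

\section{Multidimensional Sieve Estimates}

It remains to prove Theorem \ref{weight}. For $i=(k,u)\in S$, let $\Omega_i(\ell)$ be the set of roots of $f_i$ modulo $\ell$ if $\ell\in\mathcal P_k$ and $\ell\nmid Q\ell_0$. For all other $\ell$ let it be empty. These roots are nonzero, since $\ell>|u|$. Put
$$\nu_i(\ell)=\frac{\#\Omega_i(\ell)}{\ell-1},\qquad h_i(\ell)=\frac{\nu_i(\ell)}{1-\nu_i(\ell)}\leq\frac{2K}\ell,$$
and extend $h_i$ multiplicatively to squarefree integers. At most $x$ primes divide $Q\ell_0$, and each contributes at most $\sqrt{\log2y}/(2y)$ to the sum in \eqref{reg}. Hence, uniformly,
\begin{equation}\label{mertens}
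\sum_{\ell\leq w}\nu_i(\ell)=\log\frac{\log w}{\log x}+o(1)\qquad(2y\leq w\leq Z_1).
\end{equation}

\begin{lemma}\label{disjoint}
Let $i=(k,u)$ and $i'=(k',u')$ be distinct elements of $S$. If $k=k'$ or $\ell>Z_0$, then $\Omega_i(\ell)\cap\Omega_{i'}(\ell)=\emptyset$.
\end{lemma}

\begin{proof}
If $k=k'$, a common element would give $\ell\mid u-u'$, although $0<|u-u'|\leq2y<\ell$. In general, $f_i$ and $f_{i'}$ are distinct monic irreducible polynomials whose complex roots have modulus at most $y$. Their resultant is a nonzero integer of absolute value at most $(2y)^{K^2}<Z_0$.
\end{proof}

\begin{definition}
Let $\mathcal D$ be the set of squarefree integers $d$ with all prime factors in $(Z_0,Z_1]$ and with $x^{4\delta}<\log d\leq x^{1-\delta}$. Put
$$B_i=\sum_{d\in\mathcal D}\frac{h_i(d)}{\log d},\qquad V=\frac{\log x}{x^\delta}.$$
\end{definition}

\begin{lemma}\label{B}
For all $i\in S$ and all primes $\ell$,
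$$B_i\geq(1-6\delta)e^{-\gamma}V\qquad\text{and}\qquad\sum_{d\in\mathcal D,\ \ell\mid d}h_i(d)\leq\frac{2Kx}\ell.$$
\end{lemma}

\begin{proof}
Let $Y(\sigma)=\prod_{Z_0<p\leq Z_1}(1+h_i(p)p^{-\sigma})$. By \eqref{mertens} and partial summation,
$$\log Y(\sigma)=\int_{x^\delta}^{x^{1-\delta}}e^{-\sigma v}\frac{dv}v+o(1)$$
uniformly for $\sigma\geq0$. In particular $Y(0)\leq x$, which gives the second assertion.

Let $\sigma_1=x^{\delta-1}\log^2x$ and $\sigma_0=x^{-4\delta}$. For $\sigma_1\leq\sigma\leq\sigma_0$ the integral is $-\gamma-\log(\sigma x^\delta)+o(1)$. Hence $Y(\sigma)\sim e^{-\gamma}/(\sigma x^\delta)$ and
$$\int_{\sigma_1}^{\sigma_0}Y(\sigma)\,d\sigma=(1-5\delta+o(1))e^{-\gamma}V.$$
Expand $Y(\sigma)$ as a sum of terms $h_i(d)d^{-\sigma}$. Those with $\log d\leq x^{4\delta}$ contribute at most $e\sigma_0Y(\sigma_0)=o(V)$ to this integral. Those with $\log d>x^{1-\delta}$ contribute at most $e^{-\log^2x}Y(0)=o(V)$. The others contribute at most $B_i$, since $\int_0^\infty d^{-\sigma}\,\mathrm d\sigma=1/\log d$.
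\end{proof}

Following \cite{OAI} and \cite{Rad}, we set $a_i(1)=1$ and $a_i(d)=-1/(B_i\log d)$ for $d\in\mathcal D$. Since $B_i\geq x^{-\delta}$, we have $|a_i(d)|\leq1$, and
\begin{gather}
\sum_{d\in\mathcal D}a_i(d)h_i(d)=-1,\label{cancel}\\
\sum_{d\in\mathcal D}a_i(d)^2h_i(d)\log d=\frac1{B_i},\qquad\alpha_i:=\sum_{d\in\mathcal D}a_i(d)^2h_i(d)\leq x^{-3\delta}.\label{moments}
\end{gather}

\begin{definition}
Let $D=M^{1/4-\delta}$ and $J=\lfloor x^{1-2\delta}\rfloor$. For $\ell>Z_0$ put
$$\psi_{i,\ell}(m)=h_i(\ell)-(1+h_i(\ell))1_{m\bmod\ell\,\in\,\Omega_i(\ell)}.$$
For a tuple $\bd=(d_i)_{i\in S}$ with entries in $\mathcal D\cup\{1\}$ write
\begin{gather*}
|\bd|=\prod_id_i,\qquad I(\bd)=\{i:d_i>1\},\qquad\psi_\bd=\prod_i\prod_{\ell\mid d_i}\psi_{i,\ell},\\
a(\bd)=\prod_ia_i(d_i),\qquad h(\bd)=\prod_ih_i(d_i),\qquad W(\bd)=a(\bd)^2h(\bd).
\end{gather*}
Let $\mathcal G$ be the set of tuples with pairwise coprime entries and $|\bd|\leq D$. For $I\subseteq S$, let $N_I(m)$ be the number of $\ell\leq Z_0$ with $m\bmod\ell\in\bigcup_{i\in I}\Omega_i(\ell)$, and put
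$$\beta_I=\sum_{j=0}^J(-1)^j\binom{N_I}j.$$
We define
$$R=\sum_{\bd\in\mathcal G}a(\bd)\beta_{I(\bd)}\psi_\bd,\qquad R_i=\sum_{\bd\in\mathcal G,\ d_i=1}c_i(\bd)a(\bd)\beta_{I(\bd)}\psi_\bd,$$
where
$$c_i(\bd)=1+\sum_{\substack{d\in\mathcal D,\ d\leq D/|\bd|\\ \gcd(d,|\bd|)=1}}a_i(d)h_i(d).$$
\end{definition}

For $\bd\in\mathcal G$ we have
\begin{equation}\label{few}
\#I(\bd)\leq x^{1-4\delta},\qquad\omega(|\bd|)\leq x^{1-\delta}.
\end{equation}
By \eqref{cancel}, $c_i(\bd)$ is the sum of $|a_i(d)|h_i(d)$ over those $d\in\mathcal D$ that are omitted in its definition. All elements of $\mathcal D$ are at most $Z_1$, so Lemma \ref{B} gives
\begin{equation}\label{ci}
0\leq c_i(\bd)\leq1,\qquad\text{and}\qquad c_i(\bd)\leq\frac{2Kx^2}{Z_0}\quad\text{if }|\bd|\leq\frac D{Z_1}.
\end{equation}

\begin{lemma}\label{ab}
The functions $R$ and $R_i$ are divisor sums of level $M^{1/4-\delta/2}$ with moduli coprime to $Q$. They satisfy {\rm(a)} and {\rm(b)} of Theorem \ref{weight}.
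\end{lemma}

\begin{proof}
Let $\bd\in\mathcal G$ and $d=|\bd|$. Expand $\psi_\bd$ into indicator functions of reduced classes. The coefficients belonging to a modulus $s\mid d$ have total absolute value at most $(2K)^{\omega(d)}s/d$. At most $x^{\omega(d)}$ tuples in $\mathcal G$ have product $d$. Further, $\beta_I$ is a sum, with signs, of indicator functions of distinct reduced classes. Their moduli $s'$ are products of at most $J$ distinct primes $\ell\leq Z_0$, so $s'\leq Z_1$. By \eqref{few}, the coefficients of $R$ or $R_i$ belonging to the modulus $ss'$ therefore have total absolute value at most
$$Z_1(2Kx)^{x^{1-\delta}}\sum_{d\leq D,\ s\mid d}\frac sd=M^{o(1)}.$$
Also $ss'\leq DZ_1\leq M^{1/4-\delta/2}$, and no prime dividing $Q\ell_0$ occurs in a modulus.

Suppose that $f_i(m)$ has no prime factor at most $Z_1$. Then $\psi_{i,\ell}(m)=h_i(\ell)$ for all $\ell$, and $\beta_{I\cup\{i\}}(m)=\beta_I(m)$ for all $I$. Summing first over $d_i$ in $R(m)$ gives (a).

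Let $M<m\leq2M$. A class in the expansion of $R$ can contain $m$ only if its modulus divides $\prod_{i\in S}f_i(m)$. This positive integer has at most $x^3$ prime factors, and each modulus has at most $2x^{1-\delta}$. So only $M^{o(1)}$ moduli contribute to $R(m)$, which proves (b).
\end{proof}

We turn to the mean squares.

\begin{lemma}\label{orth}
Uniformly for all real numbers $v(\bd)$,
$$\E\Big(\sum_{\bd\in\mathcal G}v(\bd)\psi_\bd\Big)^2=(1+o(1))\sum_{\bd\in\mathcal G}v(\bd)^2h(\bd).$$
\end{lemma}

\begin{proof}
A direct calculation, using Lemma \ref{disjoint}, gives
$$\E\psi_{i,\ell}=0,\qquad\E\psi_{i,\ell}^2=h_i(\ell),\qquad\E\psi_{i,\ell}\psi_{i',\ell}=-h_i(\ell)h_{i'}(\ell)\quad(i\neq i').$$
If $h(\bd)=0$, then $\psi_\bd=0$. Consider the Gram matrix of the functions $\psi_\bd/\sqrt{h(\bd)}$ for the other tuples. Its diagonal entries are $1$, and tuples with different products are orthogonal. A tuple with a given product is determined by assigning each prime factor to an index. If two such assignments differ at $j$ primes, the entry has absolute value at most $(2K/Z_0)^j$. The off-diagonal entries of a row thus have total absolute value at most $(1+2Kx/Z_0)^x-1=o(1)$.
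\end{proof}

Let $\bT$ be the random set of those $i\in S$ for which $m\bmod\ell\notin\Omega_i(\ell)$ for all $\ell\leq Z_0$. Put $n_0=(\frac14-\eps)e^{-\gamma}Vx$, and call a set $T\subseteq S$ \emph{small} if $\#T\leq(1+\delta)n_0$.

\begin{lemma}\label{medium}
We have $\Prob(\bT\text{ is not small})\leq\exp(-x^{1-2\delta})$. If $\#I\leq x^{1-4\delta}$, then
$$\Prob(I\subseteq\bT)\leq\E\beta_I^2\leq\Prob(I\subseteq\bT)+2^{-J/2}.$$
\end{lemma}

\begin{proof}
Let $S_k$ be the set of positions in $S$ with exponent $k$. For $I\subseteq S_k$, Lemma \ref{disjoint} and \eqref{mertens} give
$$\Prob(I\subseteq\bT)=\prod_{\ell\leq Z_0}\Big(1-\sum_{i\in I}\nu_i(\ell)\Big)\leq\big((1+o(1))V\big)^{\#I}.$$
Hence
$$\E e^{\delta\#(\bT\cap S_k)}=\sum_{I\subseteq S_k}(e^\delta-1)^{\#I}\,\Prob(I\subseteq\bT)\leq\exp\big((e^\delta-1+o(1))V\#S_k\big).$$
H\"older's inequality over $k\leq K$ and \eqref{sizeS} yield
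$$\E e^{\delta\#\bT/K}\leq\exp\big((e^\delta-1+o(1))n_0/K\big).$$
By Markov's inequality, $\bT$ fails to be small with probability at most $\exp(-\delta^2n_0/(4K))\leq\exp(-x^{1-2\delta})$.

For the second assertion, note that $N_I=0$ is the event $I\subseteq\bT$, and on it $\beta_I=1$. If $1\leq N_I\leq J$, then $\beta_I=0$. If $N_I>J$, then $\beta_I^2\leq4^{N_I}\leq2^{-J}8^{N_I}$. Finally, by independence and \eqref{mertens},
\[
\E8^{N_I}\leq\exp\Big(7\sum_{i\in I}\sum_{\ell\leq Z_0}\nu_i(\ell)\Big)\leq\exp(7x^{1-4\delta}\log x)\leq2^{J/2}.\qedhere
\]
\end{proof}

For $T\subseteq S$, the total weight of all tuples supported in $T$, whether or not they lie in $\mathcal G$, is
$$\Pi(T):=\sum_{I(\bd)\subseteq T}W(\bd)=\prod_{i\in T}(1+\alpha_i).$$
By \eqref{moments},
\begin{equation}\label{Pi}
1\leq\Pi(T)\leq\Pi(S)\leq\exp(x^{1-3\delta}).
\end{equation}

\begin{lemma}\label{trunc}
If $T$ is small, then
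$$\sum_{I(\bd)\subseteq T,\ |\bd|>D/Z_1}W(\bd)\leq e^{-\delta^2x^\delta}\,\Pi(T)\qquad\text{and}\qquad\sum_{I(\bd)\subseteq T,\ \bd\in\mathcal G}W(\bd)\geq\tfrac12\Pi(T).$$
\end{lemma}

\begin{proof}
By Lemma \ref{B} and $\eps=100\delta$,
$$e^\delta\sum_{i\in T}\frac1{B_i}\leq\frac{e^\delta(1+\delta)}{1-6\delta}\Big(\frac14-\eps\Big)x\leq\Big(\frac14-3\delta\Big)x.$$
Let $\theta=\delta x^{\delta-1}$. For $d\in\mathcal D$ we have $d^\theta\leq1+e^\delta\theta\log d$. So \eqref{moments} gives
$$\sum_{I(\bd)\subseteq T}W(\bd)|\bd|^\theta\leq\prod_{i\in T}\Big(1+\alpha_i+\frac{e^\delta\theta}{B_i}\Big)\leq\Pi(T)\exp\big(\theta(\tfrac14-3\delta)x\big).$$
Since $\log(D/Z_1)\geq(\frac14-2\delta)x$, the first inequality follows.

By Lemma \ref{B} and $|a_i(d)|\le1$, the tuples supported in $T$ in which two entries share a prime factor have total weight at most
$$\Pi(T)\sum_{\ell>Z_0}\Big(\frac{2Kx^2}\ell\Big)^2=o(\Pi(T)).$$
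Together with the first inequality, this gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
By Lemma \ref{ab}, only (c) remains. The functions $\beta_I$ depend only on the residues modulo primes $\ell\leq Z_0$, and the $\psi_\bd$ only on those modulo larger primes. Conditioning on the former and applying Lemma \ref{orth}, we get
$$\E R^2\geq\frac12\sum_{\bd\in\mathcal G}W(\bd)\,\E\beta_{I(\bd)}^2,\qquad\E R_i^2\leq2\sum_{\bd\in\mathcal G,\ d_i=1}c_i(\bd)^2W(\bd)\,\E\beta_{I(\bd)}^2.$$
Put $\Xi=\E\big(\Pi(\bT)1_{\bT\text{ small}}\big)$. By \eqref{Pi} and Lemma \ref{medium} we have $\Xi\geq1/2$. Now \eqref{few} and Lemmas \ref{medium} and \ref{trunc} give
$$\E R^2\geq\frac12\,\E\sum_{\bd\in\mathcal G,\ I(\bd)\subseteq\bT}W(\bd)\geq\frac\Xi4\geq\frac18.$$
In the same way, using \eqref{ci} and separating the event that $\bT$ is not small,
\begin{align*}
\E R_i^2&\leq2\,\E\sum_{\substack{\bd\in\mathcal G,\ d_i=1\\ I(\bd)\subseteq\bT}}c_i(\bd)^2W(\bd)+2\cdot2^{-J/2}\,\Pi(S)\\
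&\leq2\,\Xi\Big(\frac{4K^2x^4}{Z_0^2}+e^{-\delta^2x^\delta}\Big)+2\,\Pi(S)\Big(e^{-x^{1-2\delta}}+2^{-J/2}\Big).
\end{align*}
By \eqref{Pi} and $J=\lfloor x^{1-2\delta}\rfloor$, this is at most $x^{-3}\,\Xi\leq x^{-2}\,\E R^2$.
\end{proof}

This completes the proof of Theorem \ref{cover}, and with it the proofs of Theorems \ref{thm2} and \ref{thm1}.

\end{document}
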